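# Record Statistics and Anomalous Transport in Conical Granular Piles

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $2+1$-dimensional model of a conical granular pile is introduced and solved. A rolling grain keeps the energy of the bump over which it was pushed, so it stops only at bumps of record height. Small piles show only small avalanches, and their transit-time density is asymptotically $e^{-T/T_c}/(T\ln T_c)$, with $T_c\propto L^3\ln L$. Big piles collapse almost periodically, and their density decays as $T^{-2/3}$ for $1\ll T\ll L^3$, whatever the shape of the collapses. These are the two exponents reported by Ahlgren *et al.* for rice piles, and neither depends on the parameters of the model. At the experimental sizes the logarithm turns the cutoff exponent 3 into an effective value 3.33, to be compared with the measured $3.3\pm0.5$.

## I. Introduction.

The time that a particle spends inside an open system is a basic probe of its dynamics, in chemical reactors, river catchments and disordered conductors alike. It is especially useful for a granular pile, whose interior is hidden but whose grains can be marked one by one.

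Christensen *et al.* [1] measured these *transit times* in a $1+1$-dimensional rice pile known to display self-organized criticality (SOC) [2]. Their density is flat at short times and then falls as $T^{-\alpha}$, with $\alpha\approx2.4$. Boguñá and Corral [3] described this by a continuous-time random walk, with laws for the flights and the trapping times inferred from the data.

Ahlgren, Avlund, Klewe, Pedersen and Corral [4] found a very different behavior in conical piles. For diameters $L=15$ and $22.5$ grain lengths, all avalanches were small and $\alpha\approx1$ over more than three decades. The cutoff grew as $L^\nu$, with $\nu=3.3\pm0.5$. For $L=30$ the pile collapsed at fairly regular intervals, and the data were compared, with poorer statistics, to $\alpha=2/3$. Those authors asked for a model with these properties.

Later theory gave other laws. Dhar and Pradhan [5] obtained exponential tails in critical-height sandpiles. For critical-slope automata, including a $2+1$-dimensional one, they found by scaling arguments and simulations that deep burial produces $\alpha=2$ with logarithmic corrections [6]. We know of no model that has been shown to give the exponents of Ref. [4].

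Several questions therefore remain. What singles out the values 1 and $2/3$? How can the cutoff grow faster than the volume? Why does a periodic collapse not destroy the power law? We find that one solvable model answers all three. It combines the trapping of rolling grains by a rough surface [7] with the statistics of records, whose role for a particle driven through a random landscape is known from depinning [8].

## II. Model and procedure.

Time is counted in added grains and distance in grain lengths. The disk is divided into rings $r=1,\dots,R$, with $R\approx L/2$, and ring $r$ into $r$ equal columns. Only the active zone of the pile is represented. We fix positive integers $\lambda$ and $R_c$, a number $0<\kappa<1$, and a continuous distribution function $F$.

**(i) Active zone.** A column of ring $r$ has $c_r=\lambda(r+\lfloor r/R_c\rfloor)$ slots for grains. At repose, which is the initial state, $\lambda r$ of them are occupied. The active zone is thus a wedge, in line with the depth $L^{\nu-2}$ inferred in Ref. [4]. The other slots hold the *overload* between the angle of repose and the maximum angle. They exist only if $R\ge R_c$, as in Nagel's argument [9]. We write
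$$m_r=rc_r,\qquad M_r=m_1+\dots+m_r .$$

**(ii) Tracks and bumps.** At each step we draw the following, independently of one another and of the past:

- A *track*, made of one column from each ring, each column being uniformly distributed in its ring. A straight descent in a random direction is an example, and meandering tracks are also allowed.
- One uniformly chosen slot in each column of the track.
- Independent heights $b_r$ with $P(b_r\le b)=F(b)^{w_r}$. This is the law of the highest bump met in ring $r$ when bumps are Poisson distributed with density proportional to $w_r$.

**(iii) Relay.** The added grain is caught by the bump of ring 1. A grain caught in ring $r$ enters the column of the track. If there is an empty slot, it takes one and the relay ends. Otherwise it takes the chosen slot, and the former occupant is pushed over the bump.

Gravity and friction are assumed to balance, so the new rolling grain keeps the energy $b_r$. It clears all lower bumps and is caught by the first higher one. If there is none, it falls off the disk.

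**(iv) Collapses.** Let $K=\lambda\sum_r r\lfloor r/R_c\rfloor$ be the room for overload. If $K>0$, the pile collapses when the overload reaches $S=\lceil\kappa K\rceil$. Each column then returns to repose by losing randomly chosen grains, which leave the disk.

**(v) Roughness.** A flank that has never collapsed has $w_r=1/r$. After a collapse, $w_r=1$.

The last rule is a hypothesis with a geometric motivation. Elongated grains tend to align with the flow [10]. An aligned cone needs a fixed number of new rows per ring, so its density of defects is proportional to $1/r$. Bumps created in proportion to the local flux would have the same density. A collapse, on the other hand, is taken to disorder the whole flank evenly.

By rule (iii), grains are caught only where $b_r$ exceeds $b_1,\dots,b_{r-1}$. Let $I_r$ be the indicator of such a record, and let $W_r=w_1+\dots+w_r$. For independent variables with laws $F^{w_r}$ (the Yang–Nevzorov scheme), it is known [11] that the $I_r$ are independent and
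$$p_r=P(I_r=1)=w_r/W_r .$$
Since $1-p_r=W_{r-1}/W_r$, it follows that
$$P(\text{no record beyond }\rho)=\frac{W_\rho}{W_R},\qquad P(\text{last record at }r)=\frac{w_r}{W_R}. \tag{1}$$

The transit time $T$ is the number of steps between the addition and the exit of a grain in the stationary pile, and $D(T)$ is its probability. The sign $\simeq$ means that a ratio tends to one. Constants $C$, and those implied by $O(\cdot)$, do not depend on $R$ or on time.

## III. Theoretical results.

We begin with the avalanches, which separate small piles from big ones.

**Result 1.** *If $R<R_c$, there are no collapses and each step drops exactly one grain. If $R\ge R_c$, a relay drops at most one grain and a collapse drops $S\simeq\kappa\lambda R^3/(3R_c)$ grains. The intervals $\Theta\ge S$ between collapses are independent and identically distributed. There is a number $n_*$ of order $R^3$ such that, for each $x\ge1$ and all large $R$,*
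$$P\big(|\Theta-n_*|>xR^{3/2}\big)\le C/x^2 . \tag{2}$$

*Proof.* Only Eq. (2) is not immediate from the rules. Start from repose with $w_r=1$ and suspend rule (iv). Let $X_n$ be the overload after $n$ steps and $\mu_n$ its mean. Each step presents an ordered list of columns, those of its records, and adds a grain to the first one that is not full, if any.

Compare a run with the same run in which one step is omitted. Just after that step their occupation numbers are equal, or the first run has one extra grain. Later steps preserve this property. Indeed, the runs act differently only if the second one fills the column that holds the extra grain. This removes the difference, while the first run adds at most one grain elsewhere.

Redrawing one step therefore changes $X_n$ by at most one. The Efron–Stein inequality [12], which bounds the variance by half the sum of the mean squared changes, gives $\mathrm{Var}\,X_n\le n/2$.

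Now let $f_r$ be the fraction of columns of ring $r$ that are not full. Then $K-X_n\le(\lambda R^2/R_c)\sum_r f_r$. A grain is certainly retained if the column of the last record is not full. By Eq. (1), this has probability $R^{-1}\sum_r f_r$. Hence
$$1\ge\mu_{n+1}-\mu_n\ge\frac{R_c(K-\mu_n)}{\lambda R^3}.$$
For large $R$, the right side exceeds $c=(1-\kappa)/7$ as long as $\mu_n\le(1+\kappa)K/2$.

Let $n_*$ be the first $n$ with $\mu_n\ge S$, so that $S\le n_*\le S/c+1$. For $j=\lfloor xR^{3/2}\rfloor$ and large $R$ we have $\mu_{n_*+j}\ge S+cj$ and $\mu_{n_*-j-1}\le S-cj$. The event in Eq. (2) requires $X_{n_*+j}<S$ or $X_{n_*-j-1}\ge S$, and Chebyshev's inequality completes the proof. ∎

We turn now to transport. Call a pile *full* if all its slots are occupied and it never collapses. Small piles are full, and big piles will be compared with full ones. Define
$$\tau_r=m_r/p_r,\qquad \sigma_r=\tau_r-m_r,\qquad T_c=\tau_R .$$

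**Result 2.** *In a full pile of any size, with $m_r/w_r$ nondecreasing, $\langle T\rangle=M_R$ and*
$$D(T)=\sum_{r=1}^R\frac{a_r}{\tau_r}\Big(1-\frac1{\tau_r}\Big)^{T-1},\qquad
a_r=p_r\prod_{k\ne r}\frac{\tau_r-\sigma_k}{\tau_r-\tau_k}\ge0 . \tag{3}$$
*In particular, $D$ is nonincreasing on $T\ge1$.*

*Proof.* Say that a tracer resting in ring $r$ is *called* in a step if the track crosses its column, $I_r=1$, and its slot is chosen. Given the past, this has probability $p_r/(rc_r)=1/\tau_r$.

In a full pile every call dislodges the tracer, which moves to the next record of that step. The indicators beyond $r$ are independent of the call and of the past. So the rings where the tracer rests are selected independently, with probabilities $p_r$. The rests are independent geometric variables of means $\tau_r$. This gives $\langle T\rangle=\sum_r p_r\tau_r=M_R$ and
$$\Phi(s)\equiv\big\langle(1+s)^{-T}\big\rangle=\prod_{r=1}^R\Big(1-p_r+\frac{p_r}{1+s\tau_r}\Big)=\prod_{r=1}^R\frac{1+s\sigma_r}{1+s\tau_r}. \tag{4}$$

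Since $\sigma_r=(m_r/w_r)W_{r-1}$, the times interlace:
$$0=\sigma_1<\tau_1\le\sigma_2<\tau_2\le\cdots.$$
Partial fractions give $\Phi=\sum_r a_r/(1+s\tau_r)$, and interlacing makes every factor of $a_r$ nonnegative. ∎

To extract the exponents we use a representation familiar from the theory of mixtures of exponentials [13]. Let $N(x)$ be the length of the part of $[0,x]$ covered by the intervals $[\sigma_r,\tau_r]$. Thus $N(\tau_r)=M_r$, and $N$ is constant beyond $T_c$. Equation (4) reads $\ln\Phi=-\int s\,dN(x)/(1+sx)$. Integrating this expression and its $s$-derivative by parts,
$$\ln\Phi=-\int_0^\infty\frac{s^2N(x)}{(1+sx)^2}\,dx,\qquad
-\frac{\Phi'}{\Phi}=\int_0^\infty\frac{2sN(x)}{(1+sx)^3}\,dx . \tag{5}$$

The transform is inverted as follows. Take a sequence of full piles and integer times $t\to\infty$ with $t/T_c\to y\in[0,\infty)$, and put $s=e^{u/t}-1$. Suppose that, for $j=0$ or $1$ and suitable normalizations $A$,
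$$A\sum_T(T/t)^jD(T)\,e^{-uT/t}\to\int_0^\infty e^{-uv}g(v)\,dv\quad\text{for all }u>0, \tag{6}$$
with $g$ continuous on $(0,\infty)$. The continuity theorem for Laplace transforms of positive measures [14] then gives
$$A\sum_{T\le vt}(T/t)^jD(T)\to\int_0^v g\quad\text{for all }v>0. \tag{7}$$

Because $D$ is nonincreasing, the limit points of $AtD(t)$ lie between $[\epsilon(1+\epsilon)]^{-1}\int_1^{1+\epsilon}g$ and $[\epsilon(1-\epsilon)]^{-1}\int_{1-\epsilon}^1g$. Letting $\epsilon\to0$,
$$AtD(t)\to g(1). \tag{8}$$
By passing to subsequences, this covers every limit with $t\to\infty$ and $t/T_c$ bounded.

We first apply this to small piles. Their law does not involve $R_c$, so it can be studied for large $R$. Here $W_r$ is the harmonic number $H_r$, and $\tau_r=\lambda r^3H_r$.

**Result 3.** *In a small pile, for $T\to\infty$ with $T/T_c$ bounded,*
$$D(T)\simeq\frac{e^{-T/T_c}}{T\,\ln T_c},\qquad T_c=\lambda R^3H_R . \tag{9}$$

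*Proof.* We have $M_r\simeq\lambda r^3/3$, $\ln\tau_r\simeq3H_r$ and $\tau_{r+1}\simeq\tau_r$. Hence $N(x)\simeq x/\ln x$ for $x\to\infty$ with $x\le T_c$. It follows that $N(tv)\ln t/t$ tends to $\min(v,1/y)$ and is bounded by $C(1+v)$. Setting $x=tv$ in Eq. (5), dominated convergence gives
$$-\frac{\ln t}{t}\,\frac{\Phi'}{\Phi}\to\int_0^\infty\frac{2u\min(v,1/y)}{(1+uv)^3}\,dv=\frac1{u+y}. \tag{10}$$

To find $\Phi$ itself, let $\rho\le R$ be the last ring with $\tau_\rho\le t$, so that $3H_\rho\simeq\ln t$. The factors of Eq. (4) with $r\le\rho$ have a product between $1-sM_\rho$ and 1, and $sM_\rho\le sN(t)\to0$.

Each remaining factor equals $(1-p_r)(1+\delta_r)$, where
$$0\le\delta_r=\frac{p_r}{(1-p_r)(1+s\tau_r)}\le\frac{2(\rho+1)^3}{uH_\rho\,r^4}.$$
Here we used $p_r\le1/2$, $p_r\le1/(rH_\rho)$, $s\ge u/t$ and $\tau_r>t\,r^3/(\rho+1)^3$. Therefore $\sum_{r>\rho}\delta_r\to0$, and Eq. (1) yields
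$$\Phi\simeq H_\rho/H_R\simeq\ln t/\ln T_c . \tag{11}$$

Finally, $\sum_T TD(T)e^{-uT/t}=-(1+s)\Phi'$. By Eqs. (10) and (11), condition (6) holds with $j=1$, $A=\ln T_c$ and $g(v)=e^{-yv}$. Equation (8) is then Eq. (9). ∎

This result refines the finite-size scaling of Ref. [4]. In any stationary pile the mean transit time equals the mean active mass [5,15], so with bounded slopes it cannot grow faster than $L^3$. The cutoff can, and here $T_c\simeq\langle T\rangle\ln\langle T\rangle$.

The two small experimental piles correspond to $R=8$ and $11$, for which $T_c/\tau_1=R^3H_R\approx1392$ and $4019$. The time scales in Eq. (3) therefore span 3.1 and 3.6 decades, and the effective exponent of $T_c$ is
$$\nu_{\rm eff}=3+\frac{\ln(H_{11}/H_8)}{\ln(11/8)}\approx3.33 . \tag{12}$$
These numbers contain no fitted parameter and agree with the observations. The experimental error on $\nu$ is, however, too large to establish the logarithm.

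Big piles are harder to treat. They are never full, and a tracer is affected by the holes that earlier collapses have left above it. Nevertheless, neither the exponent nor its amplitude depends on those holes.

**Result 4.** *Let $w_r=1$, so that $T_c=Rm_R\simeq\lambda(1+1/R_c)R^3$.*

*(a) The transit time $T_0$ of the full pile obeys, for $t\to\infty$ with $t/T_c$ bounded,*
$$P(T_0=t)\simeq\frac{t^{-2/3}\,e^{-t/T_c}}{\Gamma(1/3)\,T_c^{1/3}} . \tag{13}$$

*(b) Let collapses follow rule (iv), or any other rule that removes or rearranges grains at the end of some steps. The rule may depend on the whole past. Suppose that the pile is stationary and that the probability of a collapse per step is $q=O(R^{-3})$. Then, for $1\le t\le R^3$,*
$$\big|P(T\le t)-P(T_0\le t)\big|\le C\,(t/R^3)^{2/3}. \tag{14}$$
*Consequently, for $t\to\infty$ with $t/R^3\to0$,*
$$P(T\le t)\simeq\frac{(t/T_c)^{1/3}}{\Gamma(4/3)} . \tag{15}$$

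Rule (iv) meets the hypothesis because $q=1/\langle\Theta\rangle\le1/S$. By Eq. (15), a histogram over exponentially growing bins, as used in the experiment, follows the $T^{-2/3}$ law of Eq. (13) throughout $1\ll T\ll R^3$.

*Proof of (a).* With $a=\lambda(1+1/R_c)$, we have $\tau_r=ar^3+O(r^2)$ and $M_r=ar^3/3+O(r^2)$. Therefore
$$N(x)=\tfrac13\min(x,T_c)+O(x^{2/3}).$$
Equation (5) then gives, uniformly in $R$,
$$\ln\Phi(s)=-\tfrac13\ln(1+sT_c)+O(s^{1/3}).$$
Thus $(T_c/t)^{1/3}\Phi\to(u+y)^{-1/3}$. This is condition (6) with $j=0$ and $g(v)=v^{-2/3}e^{-yv}/\Gamma(1/3)$. Equation (8) gives Eq. (13), and Eq. (7) with $y=0$ gives Eq. (15) for $T_0$. (The gamma limit is a discrete counterpart of a known shot-noise representation of the gamma law [16].) ∎

*Proof of (b).* A call to a grain in ring $r$ now *fails* if the relay ends in a ring $k\le r$.

Follow a tracer, and list its resting rings together with the time from each arrival to the first call there. At the first collapse, stop following it and complete the list with independent draws. Given the past, a call still has probability $1/\tau_r$, and the next resting ring is still set by fresh indicators. The list therefore has the same law as in the full pile, and we take $T_0$ to be the sum of its times.

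Except with probability at most $(t+1)q$, there is no collapse in the step of the addition or in the next $t$ steps. In that case $T\le t$ implies $T_0\le t$. Conversely, $T_0\le t$ implies $T=T_0$ unless a call fails. Hence
$$|P(T\le t)-P(T_0\le t)|\le(t+1)q+P(T_0\le t,\ \text{a call fails}), \tag{16}$$
where only calls made before the first collapse are counted.

We next count failures. The population of ring $k$ rises by one when a relay ends there. It falls only in collapses, each time by at most $m_k$. By stationarity, a relay ends in ring $k$ with probability at most $qm_k$. The event that it ends in a ring $k<r$ is independent of $I_r$. So the probability that a given step contains a failed call in ring $r$ is at most
$$p_r\,qM_{r-1}+qm_r\le2qm_r . \tag{17}$$

The same number bounds the mean number of failed calls suffered in ring $r$ by one tracer. Indeed, by stationarity, the grain added at time 0 suffers one at time $n$ with the same probability as the grain added at time $-n$ suffers one at time 0. The latter events are disjoint for different $n$, since a step calls at most one grain per ring.

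Now fix $\rho\le R$ and split the last term of Eq. (16) according to the last ring of the list.

- If that ring is $r>\rho$, its listed time must be at most $t$. By Eq. (1), these cases contribute at most $\sum_{r>\rho}t/(R\tau_r)$.
- Otherwise, a call fails in one of the first $\rho$ rings, which by Eq. (17) has probability at most $2qM_\rho$. After the first failure, the later rings of the list come from fresh draws. They avoid all $r>\rho$ with probability $\rho/R$.

Altogether,
$$|P(T\le t)-P(T_0\le t)|\le C\Big(\frac t{R^3}+\frac t{R\rho^2}+\frac{\rho^4}{R^4}\Big).$$
The choice $\rho=\lceil t^{1/6}R^{1/2}\rceil$ gives Eq. (14). When $t/R^3\to0$ this error is negligible compared with $(t/T_c)^{1/3}$, which proves Eq. (15). ∎

The same calculation shows what distinguishes the two exponents. Consider a full pile with $c_r=\lceil r^{\nu-2}\rceil$ and $w_r=r^{\gamma-1}$, where $2\le\nu\le3$ and $0<\gamma\le1$. Then $\tau_r=r^\nu/\gamma$ and $M_r=r^\nu/\nu$, up to relative errors bounded by a negative power of $r$. Hence $N(x)=(\gamma/\nu)\min(x,T_c)+O(x^{1-\eta})$ for some $0<\eta<1$. The proof of (a) now gives a gamma law of shape $\gamma/\nu$, that is,
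$$\alpha=1-\gamma/\nu . \tag{18}$$

For a wedge-shaped active zone, $\nu=3$. As the roughness goes from uniform to $1/r$, the exponent then covers the interval $2/3\le\alpha\le1$. The two experimental values are its end points.

The memory of the rolling grain is essential here. With a fixed capture probability $p_r=p$ in a full pile obeying rule (i), we would have $\mathrm{Var}\,T\le2\sum_r m_r^2/p=O(R^5)$. Since $\langle T\rangle^2$ is of order $R^6$, the transit times would concentrate around their mean.

## IV. Conclusions and perspectives.

We have solved a conical pile with small avalanches and $\alpha=1$ at small sizes, and almost periodic collapses and $\alpha=2/3$ at large sizes. Besides the exponents, the solution provides both amplitudes and the complete distribution for small piles. It also replaces the fitted cutoff $L^{3.3}$ by $L^3\ln L$. The exponents do not depend on the law of the bumps, the shape of the tracks, or the values of $\lambda$, $R_c$ and $\kappa$.

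Scale-free transport therefore does not require SOC. A grain that leaves quickly has rested only near the apex, and that region refills in a small fraction of a cycle. Result 4 makes this precise for any collapses occurring at a rate $O(L^{-3})$, including irregular ones that leave a crater.

These are theorems about a model, and its rules remain hypotheses about real piles. In particular, the threshold $R_c$, the well-mixed wedge, the renewal of the bumps at each step and the change of roughness are assumed. The power laws are asymptotic, while the experimental radii are only 8 to 15 grain lengths. The small avalanches of the model drop at most one grain, against up to 30 in the experiment, and we have not tried to fit the sizes of the collapses. Deep burial is absent; it would presumably add the far tail of Ref. [6].

The mechanism can be tested without waiting for the slowest tracers. By Eq. (1), the last resting place of a grain in a small pile should have a radial density proportional to $1/r$. If such a pile could be kept uniformly rough without collapsing, that density should become uniform and $\alpha$ should move from 1 to $2/3$.
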